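\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\cH}{\mathcal{H}}
\def\ep{\varepsilon}
\def\s{\sigma}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Lattice self-similar sets in three-space]{Minkowski non-measurability of totally disconnected lattice self-similar sets in three-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lapidus conjectured that lattice self-similar sets are not Minkowski measurable. We prove this for all strongly separated self-similar sets in $\R^3$ with a finite rotation group. More generally, the set may be any totally disconnected self-similar set of finite type, and pieces which avoid the boundary of the convex hull may be rotated arbitrarily. Nothing is assumed about the dimension, the size of the ratios or the form of the parallel volume. The main tool is a third order counterpart of Kneser's inequality for compact sets in $\R^3$, which identifies the two ways in which the second derivative of the parallel volume can jump upwards. We also obtain results for arbitrary rotations under a regularity condition, and for homothetic systems with a small ratio in every $\R^d$.
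\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a nonempty compact set $F\subset\R^d$ and $\ep>0$, let $F(\ep)$ be the closed $\ep$-neighbourhood of $F$ and $V_F(\ep)$ its volume. The set $F$ is \emph{Minkowski measurable} if, for some $D$, the limit
\begin{equation}\label{eq:content}
\lim_{\ep\to0}\ep^{D-d}\,V_F(\ep)
\end{equation}
exists in $(0,\infty)$. This limit is the Minkowski content of $F$, which is the fractal curvature of top order.

Let $F$ be a self-similar set of dimension $D$ satisfying the open set condition (OSC). It is called \emph{lattice} if its contraction ratios generate a discrete multiplicative group $r^{\mathbb Z}$, $0<r<1$. Gatzouras \cite{Ga00} proved that $F$ is Minkowski measurable in the non-lattice case, and that in the lattice case the limits
\begin{equation}\label{eq:periodic}
p_F(\ep):=\lim_{n\to\infty}(r^n\ep)^{D-d}\,V_F(r^n\ep),\qquad \ep>0,
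\end{equation}
exist in $(0,\infty)$. Rataj, Winter and Z\"ahle \cite[Theorem~5.2]{RWZ25} have carried this alternative over to the mean Minkowski content and the mean fractal curvatures of random code tree fractals. These results come from the renewal theorem, which cannot tell whether the periodic function $p_F$ really oscillates. This is a problem already for deterministic sets. Lapidus \cite[Conjecture~3]{La93} conjectured that lattice sets are not Minkowski measurable. He considered $d-1<D<d$, and the conjecture was extended to all non-integer $D$ in \cite{KPW16}.

For $d=1$ the conjecture was proved by Kombrink and Winter \cite{KW20}, after earlier work in \cite{Fa95,LvF00}. The results in the literature for $d\ge2$ need explicit information on the parallel sets. Kombrink, Pearse and Winter \cite{KPW16}, extending \cite{LPW13}, assume that the parallel volume inside a generator of $F$ is piecewise polynomial. Freiberg and Lippold \cite{FL25,FL26} treat planar Cantor dusts and regular $n$-flake dusts under restrictions on the ratio.

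Here we prove the conjecture in $\R^3$ for all strongly separated sets with a finite rotation group, and for a larger class of totally disconnected sets. Integer dimensions are included. In particular, a strongly separated set in $\R^3$ generated by homotheties is Minkowski measurable if and only if it is non-lattice.

As in \cite{KW20} and \cite{FL26}, we look for a singularity of the volume function. When two components of $F(\ep)$ first touch, $V_F''$ drops. However, $p_F$ superposes contributions from all scales, and they might cancel this drop. Kneser's inequality \cite{Kn51,St76} bounds $V_F''$ from above. This does not suffice in $\R^3$, where the drop may be finite, and cancellation does occur for suitable compact sets (Example~\ref{ex:prism}). We therefore pass to the third derivative. For a finite set it is given by an explicit sum over Delaunay triangles. Apart from triangles with a nearly diametral side, only acute triangles near critical points of the distance function can give large terms of the unfavourable sign. Their sum is controlled by the length of the critical set, uniformly in the finite set.

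Section~\ref{sec:prelim} collects facts on distance functions and Voronoi diagrams. The self-similar sets under consideration are introduced in Section~\ref{sec:sets}, and Section~\ref{sec:ex} contains examples. The main results are stated in Section~\ref{sec:main}: see Theorem~\ref{thm:main} for self-similar sets, Theorem~\ref{thm:compact} for the underlying inequality, and Theorem~\ref{thm:equal} for arbitrary rotations and for higher dimensions. The proofs are given in Section~\ref{sec:proofs}. We do not settle the conjecture in $\R^3$ in full; Remark~\ref{rem:open} says what is left.

\section{Preliminaries}\label{sec:prelim}

We write $|Y|$ for the diameter of a set $Y$, $B(x,\rho)$ for a closed ball, and $\cH^1$ for one-dimensional Hausdorff measure. In this section $Y\subset\R^3$ is nonempty and compact.

\subsection*{Critical points of the distance function}
Let $d_Y$ be the distance function of $Y$ and $\Pi_Y(x)$ the set of points of $Y$ nearest to $x$. A point $x\notin Y$ is \emph{critical} if $x\in\conv\Pi_Y(x)$, cf.\ \cite{Fu85}. For $\rho>0$, the critical points $x$ with $d_Y(x)=\rho$ form a compact set $K_Y(\rho)$. If it is empty, $\rho$ is a \emph{regular value} of $d_Y$.

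The function
$$g(x):=\tfrac12\big(|x|^2-d_Y(x)^2\big)=\max_{a\in Y}\big(x\cdot a-\tfrac12|a|^2\big)$$
is convex, and its subdifferential at $x$ contains $\Pi_Y(x)$. Hence
\begin{equation}\label{eq:monotone}
(x-x')\cdot(p-p')\ge0\qquad\text{for } p\in\conv\Pi_Y(x),\ p'\in\conv\Pi_Y(x').
\end{equation}
The points at which the subdifferential of a convex function on $\R^3$ has dimension at least two can be covered by countably many Lipschitz curves \cite{Za79}. Three distinct points of a sphere are affinely independent. Therefore
\begin{equation}\label{eq:curves}
\{x:\sharp\Pi_Y(x)\ge3\}\ \text{ is covered by countably many Lipschitz curves.}
\end{equation}

\subsection*{Voronoi diagrams}
Let $P\subset\R^3$ be finite. The Voronoi cells $C_a:=\{x:a\in\Pi_P(x)\}$, $a\in P$, and their faces form a polyhedral complex. Its use for computing volumes of unions of balls is standard, see e.g.\ \cite{Ed95}.

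A two-dimensional face $\Phi_{ab}=C_a\cap C_b$ is called a \emph{facet}. Put $c_{ab}:=|a-b|/2$ and $m_{ab}:=(a+b)/2$. On $\Phi_{ab}$ we have $d_P(x)^2=c_{ab}^2+|x-m_{ab}|^2$. Let
$$S_{ab}(s):=\area\{x\in\Phi_{ab}:d_P(x)^2\le s\}.$$

A one-dimensional face $E$ is called an \emph{edge}. On its relative interior, $\Pi_P(x)$ is the vertex set of a fixed convex polygon $\Delta_E$. This polygon is inscribed in a circle whose axis contains $E$. The facets containing $E$ correspond to the sides $ab$ of $\Delta_E$, and $\Phi_{ab}$ leaves $E$ in the direction of the outer normal of the side $ab$.

We fix a triangulation of each $\Delta_E$ by diagonals. A \emph{flag at level $s$} is a pair $(x,T)$, where $x$ lies in the relative interior of an edge $E$, $d_P(x)^2=s$, and $T$ is one of the triangles of $\Delta_E$. For a flag we denote by $A$ the area of $T$, by $R$ its circumradius, and by
$$\tau:=\sqrt{s-R^2}$$
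the distance from $x$ to the circumcentre of $T$. This is also the distance from $x$ to the plane of $T$.

\subsection*{The Kneser function}
It is convenient to use the squared radius $s=\ep^2$. Put $v_Y(s):=V_Y(\sqrt s)$ and, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{eq:M}
M_Y(s):=3v_Y(s)-2s\,v_Y'(s).
\end{equation}
An upward jump of $M_Y'$ corresponds to a downward jump of $V_Y''$. The monotonicity in the next lemma is a form of Kneser's inequality.

\begin{lem}\label{lem:kneser}
For a finite set $P$ we have
\begin{equation}\label{eq:MP}
M_P(s)=\sum_{\text{\rm facets }\Phi_{ab}}2c_{ab}\,S_{ab}(s).
\end{equation}
For any $Y$, the distribution $M_Y$ is a nondecreasing function. If finite sets $P\subset Y$ tend to $Y$ in the Hausdorff metric, then $M_P(s)\to M_Y(s)$ at every continuity point $s$ of $M_Y$.
\end{lem}

\begin{proof}
Apply the divergence theorem to the field $x-a$ on $C_a\cap B(a,\sqrt s)$ and sum over $a\in P$. The spherical parts of the boundaries have total area $2\sqrt s\,v_P'(s)$, and each facet occurs twice. This gives \eqref{eq:MP}, so $M_P$ is nondecreasing. If $P$ is $\eta$-dense in $Y$, then $Y(\ep-\eta)\subset P(\ep)\subset Y(\ep)$. Hence $v_P\to v_Y$ locally in $L^1$, and $M_P\to M_Y$ as distributions. The remaining assertions follow from the monotonicity of $M_P$.
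\end{proof}

\section{Self-similar sets of finite type}\label{sec:sets}

Consider an iterated function system (IFS) of similarities
$$f_i(x)=r_iO_ix+t_i,\qquad i=1,\dots,N,$$
of $\R^d$, with $0<r_i<1$ and orthogonal matrices $O_i$. We always assume that its attractor $F=\bigcup_if_i(F)$ has more than one point. For a word $\s=\s_1\dots\s_n$ put $f_\s:=f_{\s_1}\circ\dots\circ f_{\s_n}$. The ratio and the orthogonal part of $f_\s$ are denoted by $r_\s$ and $O_\s$, and $F_\s:=f_\s(F)$ is called a \emph{cylinder}. We write $\s|k$ for the first $k$ letters of $\s$, and put $\Sigma(1):=\{\emptyset\}$ and
$$\Sigma(\lambda):=\{\s_1\dots\s_n: n\ge1,\ r_\s\le\lambda<r_{\s|n-1}\},\qquad 0<\lambda<1.$$
In the lattice case, the number $r$ from Section~\ref{sec:intro} is called the \emph{base}. The \emph{strong separation condition} (SSC) means that $F_1,\dots,F_N$ are pairwise disjoint.

\begin{defn}\label{def:class}
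(i) The IFS is of \emph{finite type} if there are only finitely many maps $f_\s^{-1}\circ f_\omega$ with $\s,\omega\in\Sigma(\lambda)$ and $\dist(F_\s,F_\omega)\le\lambda|F|$ for some $\lambda\in(0,1]$.

(ii) A letter $i$ is \emph{outer} if $F_i$ meets the boundary of $\conv F$ in $\R^d$. The \emph{outer rotation group} $\Gamma$ is the group generated by the matrices $O_i$ of the outer letters.
\end{defn}

Of course $\Gamma$ is finite if all the $O_i$ together generate a finite group. Under SSC, the set $F$ is totally disconnected and the IFS is of finite type. Indeed, if $\s\ne\omega$ are as in (i), their longest common prefix has ratio at most a constant times $\lambda$, so it is followed by boundedly many letters.

A \emph{$\delta$-chain} is a finite sequence of points with consecutive distances at most $\delta$. Part (c) below reduces the small parallel sets of $F$ to finitely many models. A similar decomposition of totally disconnected fractal cubes is used in \cite{XX10}.

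\begin{prop}\label{prop:clusters}
Let $F\subset\R^3$, $|F|=1$, be totally disconnected and generated by a lattice IFS of finite type with base $r$.
\begin{itemize}
\item[\rm(a)] There is a constant $C$ such that every $\delta$-chain in $F$ has diameter at most $C\delta$.
\item[\rm(b)] The set $F$ meets every Lipschitz curve in an $\cH^1$-null set.
\item[\rm(c)] There are sets $Y_1,\dots,Y_m$, each a dilate of a finite union of cylinders, and integers $N_{n,j}\ge0$ such that
\begin{equation}\label{eq:clusters}
V_F(r^n\ep)=r^{3n}\sum_{j=1}^mN_{n,j}\,V_{Y_j}(\ep),\qquad n\in\N,\ 0<\ep\le\tfrac12.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
By finite type, a ball of radius $\lambda/2$ meets boundedly many distinct sets $F_\s$, $\s\in\Sigma(\lambda)$. The same then holds for balls whose radius is a fixed multiple of $\lambda$.

(a) Suppose there are $\delta_k$-chains of diameter $\lambda_k\ge k\delta_k$. Translate them to contain the origin and dilate them by $1/\lambda_k$. Each is then covered by boundedly many copies of $F$ with ratios in $[\min_ir_i,1]$. Along a subsequence, the chains converge to a connected set of diameter $1$ contained in a finite union of similar copies of $F$. This is impossible, since a finite union of totally disconnected compact sets is totally disconnected.

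(b) Let $\gamma:\R\to\R^3$ be Lipschitz and $J:=\gamma^{-1}(F)$. If $\cH^1(\gamma(J))>0$, then $J$ has a density point $t$ at which $\gamma'(t)$ exists and is nonzero. As $h\to0$, the set $\gamma(J\cap[t,t+h])$ contains an $o(h)$-chain of diameter at least $|\gamma'(t)|h/2$. This contradicts (a).

(c) Link two sets $F_\s$, $F_\omega$ with $\s,\omega\in\Sigma(r^n)$ if their distance is at most $r^n$. Call the union over a component of this graph a cluster. By (a), a cluster has diameter $O(r^n)$, so it consists of boundedly many cylinders. After dilation by $r^{-n}$, it is determined up to isometry by one quotient $r_\s/r^n$ and by boundedly many of the maps in Definition~\ref{def:class}(i). The quotient is a power of $r$ in $[\min_ir_i,1]$. Thus there are finitely many dilated clusters $Y_1,\dots,Y_m$ up to isometry. Distinct clusters are more than $r^n$ apart, which gives \eqref{eq:clusters}.
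\end{proof}

\section{Examples}\label{sec:ex}

The first two examples describe sets to which Theorem~\ref{thm:main} applies. The other two show the phenomena which its proof has to exclude.

\begin{ex}\label{ex:dust}
Let $a_1,\dots,a_N\in\R^d$ be distinct points, $N\ge2$, and let
\begin{equation}\label{eq:homothetic}
f_i(x)=rx+(1-r)a_i,\qquad i=1,\dots,N.
\end{equation}
For $d=3$, Theorem~\ref{thm:main} applies for every $r$ for which SSC holds. For the vertices of a tetrahedron or of a cube this means $r<\frac12$. All dimensions $D\in(0,3)$ occur, including $D=1$ and $D=2$. One may also add arbitrarily rotated pieces with ratios in $r^{\N}$ in the interior of $\conv F$, as long as SSC is preserved.
\end{ex}

\begin{ex}\label{ex:cubes}
Divide $[0,1]^3$ into $k^3$ equal cubes, and let the $f_i$ map $[0,1]^3$ onto some of them, possibly with rotations and reflections. The maps in Definition~\ref{def:class}(i) are symmetries of $\mathbb Z^3$ with bounded translation part, so the IFS is of finite type. Hence every totally disconnected attractor of this kind is covered, even if its pieces touch.
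\end{ex}

\begin{ex}\label{ex:prism}
Let $Z\subset\R^2$ be the vertex set of an equilateral triangle with circumradius $\rho$, and let $Y=Z\times[0,L]$. For small $t>0$, the set $Y(\rho-t)$ has a tunnel with cross-section $3\sqrt3\,t^2+O(t^3)$. When it closes, $V_Y''$ jumps up by $6\sqrt3L$. Now add, far away, two points at mutual distance $2\rho$. Their $(\rho+t)$-neighbourhoods overlap in volume $2\pi\rho t^2+O(t^3)$, which causes a jump down by $4\pi\rho$. For $L=2\pi\rho/(3\sqrt3)$ the jumps cancel, and the volume function is of class $C^2$ near $\rho$. Here $K_Y(\rho)$ contains a segment.
\end{ex}

\begin{ex}\label{ex:arcs}
Let $\rho<\kappa<2\rho$. In the $x_1x_3$-plane take a short arc $Y_-$ around $(0,0,-\rho)$ of the circle with centre $(0,0,\kappa-\rho)$. In the $x_2x_3$-plane take a short arc $Y_+$ around $(0,0,\rho)$ of the circle with centre $(0,0,\rho-\kappa)$. Near the origin,
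$$d_{Y_-}(x)+d_{Y_+}(x)=2\rho-\mu(x_1^2+x_2^2)+O(|x|^3),\qquad \mu=\frac1{2(\kappa-\rho)}-\frac1{2\rho}>0.$$
So the $(\rho-t)$-neighbourhood of $Y_-\cup Y_+$ has a cavity of volume $2\pi t^2/\mu+o(t^2)$. Its disappearance has the same effect as the closing of a tunnel, although only one critical point is involved.
\end{ex}

\section{Necks and statement of the main results}\label{sec:main}

Let $Y\subset\R^3$ be compact. Two points $a,b\in Y$ with $|a-b|=2\rho$ form an \emph{antipodal pair at radius $\rho$} if both are nearest points of their midpoint. A \emph{neck at radius $\rho$} is a point of $K_Y(\rho)$ with exactly two nearest points. These form an antipodal pair.

If $Y$ is infinite and totally disconnected, it has necks at arbitrarily small radii. Indeed, choose two close points of $Y$ and split $Y$ into two disjoint compact sets, each containing one of them. Let $a,b$ realize the distance between these sets. Every other point of the ball with diameter $ab$ is closer than $|a-b|$ to both $a$ and $b$, so it belongs to neither set. Thus the midpoint of $a$ and $b$ is a neck.

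\begin{thm}\label{thm:main}
Let $F\subset\R^3$ be a totally disconnected self-similar set, generated by a lattice IFS of finite type with finite outer rotation group. Then $F$ is not Minkowski measurable. If OSC holds, then the function $p_F$ in \eqref{eq:periodic} is not even of class $C^2$.
\end{thm}

Together with the theorem of Gatzouras this gives the conjectured dichotomy.

\begin{cor}
Let $F\subset\R^3$ be generated by an IFS which satisfies SSC and has a finite outer rotation group. Then $F$ is Minkowski measurable if and only if the IFS is non-lattice.
\end{cor}

\begin{rem}
In Theorem~\ref{thm:main} with OSC, the Fourier coefficients $\hat p_k$ of $t\mapsto p_F(e^{t})$ satisfy $\sum_kk^2|\hat p_k|=\infty$. In particular, infinitely many frequencies occur in the leading term of $V_F$.
\end{rem}

Theorem~\ref{thm:main} rests on the following result, which needs no self-similarity. Its conditions (i) and (ii) exclude Examples~\ref{ex:prism} and~\ref{ex:arcs}, respectively.

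\begin{thm}\label{thm:compact}
Let $Y\subset\R^3$ be nonempty and compact, let $\rho>0$, and let $M_Y$ be Lipschitz near $s_0:=\rho^2$. Suppose that
\begin{itemize}
\item[\rm(i)] the points of $K_Y(\rho)$ with at least three nearest points form an $\cH^1$-null set,
\item[\rm(ii)] every antipodal pair at radius $\rho$ is a local minimum of the function $(a,b)\mapsto|a-b|$ on $Y\times Y$.
\end{itemize}
Then the number $\nu$ of necks at radius $\rho$ is finite, and
\begin{equation}\label{eq:jump}
\liminf_{t\downarrow0}\frac{M_Y(s_0+t)-2M_Y(s_0)+M_Y(s_0-t)}{t}\ge2\pi\rho\,\nu.
\end{equation}
\end{thm}

For systems with equal ratios we have two further results.

\begin{thm}\label{thm:equal}
The set $F$ is not Minkowski measurable in either of the following cases.
\begin{itemize}
\item[\rm(I)] The set $F\subset\R^3$ is generated by similarities with a common ratio $r$ and arbitrary orthogonal parts, $\delta:=\min_{i\ne j}\dist(F_i,F_j)>0$, and $\delta/(2r)$ is a regular value of $d_F$. The last condition holds whenever $F_1$ is contained in a ball of diameter less than $\delta$.
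\item[\rm(II)] The set $F\subset\R^d$, with $d$ arbitrary, is generated by \eqref{eq:homothetic} and $r<r_0$. Here $r_0>0$ depends only on $a_1,\dots,a_N$.
\end{itemize}
\end{thm}

\section{Proofs}\label{sec:proofs}

To deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:compact} we need the following lemma, whose proof is postponed.

\begin{lem}\label{lem:conditions}
Let $F$ be as in Theorem~\ref{thm:main} and let $Y$ be a dilate of a finite union of cylinders. Then conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:compact} hold for every $\rho>0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $|F|=1$. If either assertion fails, there are a number $D$ and a positive function $W\in C^2(0,\infty)$ with
$$r^{n(D-3)}V_F(r^n\ep)\to W(\ep)\qquad\text{for all }\ep>0.$$
By \eqref{eq:clusters}, the numbers $r^{nD}N_{n,j}$ are bounded. Along a subsequence they converge to limits $w_j\ge0$, and
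$$W=\sum_jw_jV_{Y_j}\qquad\text{on }(0,\tfrac12).$$
Discard the indices with $w_j=0$. At least one index remains, say $j=1$.

By \eqref{eq:M}, the function $M:=\sum_jw_jM_{Y_j}$ is of class $C^1$ on $(0,\frac14)$. All summands are nondecreasing, so each $M_{Y_j}$ is locally Lipschitz there. The set $Y_1$ is infinite and totally disconnected, so it has a neck at some radius $\rho<\frac12$. By Lemma~\ref{lem:conditions}, Theorem~\ref{thm:compact} applies to every $Y_j$ at this radius. Summing \eqref{eq:jump} over $j$, we obtain
$$\liminf_{t\downarrow0}\frac{M(\rho^2+t)-2M(\rho^2)+M(\rho^2-t)}{t}\ge2\pi\rho\,w_1>0.$$
This contradicts the differentiability of $M$ at $\rho^2$.
\end{proof}

The proof of Lemma~\ref{lem:conditions} uses the fact that a large ball can touch $F$ only in a face of its convex hull. Critical points of self-similar sets were related to the shape of the convex hull by Pokorn\'y \cite{Po11}. Let $h_Q(v):=\max_{y\in Q}y\cdot v$ be the support function of a compact set $Q$.

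\begin{lem}\label{lem:flat}
Let $F\subset\R^d$ have a finite outer rotation group $\Gamma$ and let $v$ be a unit vector. Choose $\beta=\beta(v)\in(0,\frac12]$ so that $2\beta|F|$ is smaller than every positive number among the finitely many differences
$$h_F(w)-h_{F_i}(w),\qquad w\in\Gamma v,\ 1\le i\le N.$$
If $z\in\Pi_F(x)$, $|x-z|\ge|F|/\beta$ and $\big|\frac{x-z}{|x-z|}-v\big|\le\beta$, then $z\cdot v=h_F(v)$.
\end{lem}

\begin{proof}
For $y\in F$ we have $|x-y|\ge|x-z|$, and hence
$$(y-z)\cdot v\le\frac{|y-z|^2}{2|x-z|}+\beta|y-z|\le2\beta|y-z|.$$
Let $\s$ be an infinite word with $z\in Q_k:=F_{\s|k}$ for all $k\ge0$, and put $w_k:=O_{\s|k}^{-1}v$. Since $z\in Q_{k+1}$,
$$r_{\s|k}\big(h_F(w_k)-h_{F_{\s_{k+1}}}(w_k)\big)=h_{Q_k}(v)-h_{Q_{k+1}}(v)\le h_{Q_k}(v)-z\cdot v\le2\beta\,r_{\s|k}|F|.$$
If $\s_1,\dots,\s_k$ are outer, then $w_k\in\Gamma v$. By the choice of $\beta$ the left-hand side then vanishes, so $\s_{k+1}$ is outer too. By induction, $h_{Q_k}(v)=h_F(v)$ for all $k$. Now let $k\to\infty$.
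\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conditions}]
By scaling we may assume that $Y$ is a finite union of cylinders. We consider only words which extend the words defining $Y$. Let $d_Y(x_0)=\rho$, $a\in\Pi_Y(x_0)$ and $u:=(x_0-a)/\rho$. We claim that, for some $\theta>0$ and all $z\in Y\cap B(a,\theta)$,
\begin{align}
(z-a)\cdot u&\le0,\label{eq:F1}\\
(z-a)\cdot u&=0\quad\text{if } z\in\Pi_Y(x)\text{ for some }x\in B(x_0,\theta).\label{eq:F2}
\end{align}
If $a\in F_{\s i}$, then
$$h_{F_\s}(u)-h_{F_{\s i}}(u)\le h_{F_\s}(u)-a\cdot u\le|F_\s|^2/(2\rho).$$
If $i$ is not outer, the left-hand side is at least a fixed positive multiple of $r_\s$. So $i$ is outer as soon as $\s$ is long enough. Consequently, the vectors $O_\s^{-1}u$ with $a\in F_\s$ take finitely many values. Let $\beta$ be the smallest of the corresponding constants in Lemma~\ref{lem:flat}.

Write $Y$ as a finite union of cylinders of diameter at most $\beta\rho/2$. For small $\theta$, each $z\in Y\cap B(a,\theta)$ lies in one of these cylinders, say $F_\s$, which also contains $a$. Lemma~\ref{lem:flat}, transported by $f_\s$, gives $a\cdot u=h_{F_\s}(u)$. In the situation of \eqref{eq:F2} it also gives $z\cdot u=h_{F_\s}(u)$, if $\theta$ is small. This proves the claim.

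Let $a,b$ be an antipodal pair at radius $\rho$ and $e:=(b-a)/(2\rho)$. For $a',b'\in Y$ close to $a,b$, inequality \eqref{eq:F1} at $a$ and at $b$ yields $(b'-a')\cdot e\ge2\rho$. This is (ii).

For (i), let $x_0\in K_Y(\rho)$. By \eqref{eq:F1} every point of $\Pi_Y(x_0)$ is isolated in this set, so $\Pi_Y(x_0)=\{a_1,\dots,a_k\}$ is finite. Put $u_i:=(x_0-a_i)/\rho$. As $x\to x_0$, the nearest points of $x$ approach $\Pi_Y(x_0)$. For $x\in K_Y(\rho)$ close to $x_0$, let $J$ be the set of those $i$ for which $x$ has a nearest point $z_i$ close to $a_i$. Since $x$ is critical, the distance from $x_0$ to $\conv\{a_i:i\in J\}$ tends to $0$ as $x\to x_0$. There are finitely many index sets, so this distance vanishes for $x$ close to $x_0$. Hence
$$\sum_{i\in J}\lambda_iu_i=0\qquad\text{for some }\lambda_i\ge0\text{ with }\sum_{i\in J}\lambda_i=1.$$
Put $y:=x-x_0$ and $y_i:=z_i-a_i$. Then $x-z_i=\rho u_i+y-y_i$ has length $\rho$, and $y_i\cdot u_i=0$ by \eqref{eq:F2}. Thus
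$$2\rho\,u_i\cdot y+|y-y_i|^2=0,\qquad i\in J.$$
Multiplying by $\lambda_i$ and summing, we find that $y=y_i$ for some $i$, that is, $x\in Y+\rho u_i$.

By compactness, $K_Y(\rho)$ is covered by finitely many translates of $Y$. Now (i) follows from \eqref{eq:curves} and Proposition~\ref{prop:clusters}(b).
\end{proof}

We turn to Theorem~\ref{thm:compact}, for which three lemmas on finite sets are needed. The first one differentiates the terms of \eqref{eq:MP}.

\begin{lem}\label{lem:facet}
Let $\Phi_{ab}$ be a facet of a finite set $P$ and $c:=c_{ab}$. Then $S_{ab}'$ is locally absolutely continuous on $(c^2,\infty)$, and for all but finitely many $s>c^2$,
\begin{equation}\label{eq:facet}
2c\,S_{ab}''(s)=-\sum_{(x,T)}\frac1{2\tau}\,\frac{cR\cos\alpha}{s-c^2}.
\end{equation}
The sum is over the flags at level $s$ such that $x\in\Phi_{ab}$ and $ab$ is a side of $T$, and $\alpha$ is the angle of $T$ opposite to $ab$.
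\end{lem}

\begin{proof}
We have $S_{ab}'=\omega/2$, where $\omega(s)$ is the total angle of the part of the circle with centre $m_{ab}$ and radius $\sqrt{s-c^2}$ which lies in the polygon $\Phi_{ab}$. This function is continuous and piecewise analytic with at most square root singularities. Apart from finitely many $s$, the circle avoids the vertices of $\Phi_{ab}$ and crosses its edges transversally. The crossing points $x$ correspond to the flags in \eqref{eq:facet}.

Let $x$ lie on the edge $E$. Let $h$ be the signed distance from $m_{ab}$ to the line through $E$, positive if $m_{ab}$ is on the side of $\Phi_{ab}$. The foot of the perpendicular is the circumcentre $o$ of $T$. If $n$ is the outer normal of the side $ab$ of $T$, then $h=(m_{ab}-o)\cdot n=R\cos\alpha$, and $s-c^2-h^2=\tau^2$. The contribution of $x$ to $\omega'(s)$ is
$$-\frac{d}{ds}\arccos\frac{h}{\sqrt{s-c^2}}=-\frac{h}{2\tau(s-c^2)}.\qedhere$$
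\end{proof}

The terms in \eqref{eq:facet} are too large to be estimated one by one. The next identity exhibits the cancellation among the three sides of a triangle, and it determines the sign of what remains.

\begin{lem}\label{lem:triangle}
Let a triangle have sides $2c_1,2c_2,2c_3$, opposite angles $\alpha_1,\alpha_2,\alpha_3$, area $A$ and circumradius $R$. For $s=R^2+\tau^2$ with $\tau>0$,
\begin{equation}\label{eq:triangle}
\sum_{i=1}^3\frac{c_iR\cos\alpha_i}{s-c_i^2}
=A\,\frac{\tau^2\big(s-\frac12R^2\big)+\frac12R^4\cos\alpha_1\cos\alpha_2\cos\alpha_3}{(s-c_1^2)(s-c_2^2)(s-c_3^2)}.
\end{equation}
\end{lem}

\begin{proof}
Put $\ell_i:=c_i^2$, $e_1:=\ell_1+\ell_2+\ell_3$, $e_3:=\ell_1\ell_2\ell_3$ and $q_i:=c_iR\cos\alpha_i$. The $q_i$ are the signed areas of the triangles formed by the circumcentre and the sides, so $\sum_iq_i=A$. The laws of sines and cosines give
$$q_i=\ell_i\cot\alpha_i=\ell_i(e_1-2\ell_i)/A,\qquad e_3=A^2R^2/4.$$
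Expanding shows that $\sum_i\ell_i(e_1-2\ell_i)(e_1-\ell_i)=6e_3$. Over the common denominator, the left-hand side of \eqref{eq:triangle} therefore has the numerator
$$\sum_iq_i\Big(s^2-(e_1-\ell_i)s+\frac{e_3}{\ell_i}\Big)=As^2-\frac{6e_3}{A}s+\frac{e_1e_3}{A}=A\Big(s^2-\frac32R^2s+\frac14R^2e_1\Big).$$
Insert $e_1=R^2\sum_i\sin^2\alpha_i=2R^2(1+\cos\alpha_1\cos\alpha_2\cos\alpha_3)$.
\end{proof}

\begin{lem}\label{lem:packing}
Let $P$ be a finite subset of a compact set $Y\subset\R^3$.
\begin{itemize}
\item[\rm(a)] The sum of $A\tau$ over all flags at level $s$ is at most $3V_Y(2\sqrt s)$.
\item[\rm(b)] For every ball $B$ of radius $\varrho$,
$$\sum_{\text{\rm edges }E}\area(\Delta_E)\,\cH^1(E\cap B)\le\tfrac{4\pi}3(1+|Y|)^3\varrho.$$
\end{itemize}
\end{lem}

\begin{proof}
(a) The tetrahedron $\conv(\{x\}\cup T)$ has volume $A\tau/3$ and lies in $Y(2\sqrt s)$. If $x'\ne x$ and $d_P(x')^2=s$, then its four vertices, and hence all its points, are at least as close to $x$ as to $x'$. So tetrahedra with different apices have disjoint interiors. Tetrahedra with the same apex have disjoint interiors too, since their bases belong to one triangulation.

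(b) Let $E^\circ$ be the relative interior of $E$. The set $(E^\circ\cap B)+\varrho\Delta_E$ is a right prism of volume $\varrho^2\area(\Delta_E)\cH^1(E\cap B)$. These prisms are pairwise disjoint, because $x+\varrho p=x'+\varrho p'$ and \eqref{eq:monotone} imply $x=x'$. All of them lie in one ball of radius $(1+|Y|)\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Call a pair $a,b\in Y$ \emph{short} if $c_{ab}^2<s_0$ and \emph{long} otherwise. For finite $P\subset Y$, split the sum \eqref{eq:MP} accordingly as
$$M_P=M_P^{\rm sh}+M_P^{\rm lg}.$$
Both parts are nondecreasing, and $M_P^{\rm lg}(s)=0$ for $s\le s_0$.

\emph{Step 1: Long pairs.} Fix $n$ necks at radius $\rho$. We claim that, for all small $t>0$ and all finite $P\subset Y$ containing their nearest points,
\begin{equation}\label{eq:long}
M_P^{\rm lg}(s_0+t)\ge2\pi\rho\,n\,t.
\end{equation}
Let $x_0$ be one of these necks, $\Pi_Y(x_0)=\{a,b\}$ and $e:=(b-a)/(2\rho)$. By (ii), there are neighbourhoods $U_a$, $U_b$ of $a$, $b$ in $Y$, of diameter less than $\rho/2$, with $\dist(U_a,U_b)=2\rho$. Choose $\theta\in(0,\rho/2)$ with $Y\cap B(x_0,\rho+2\theta)\subset U_a\cup U_b$, and so small that the balls $B(x_0,\theta)$ around the $n$ necks are disjoint. Let $d_1$, $d_2$ be the distance functions of $P\cap U_a$, $P\cap U_b$. On $B(x_0,\theta)$ we have $d_P=\min(d_1,d_2)$ and $d_1+d_2\ge2\rho$. On this ball $d_1$ increases and $d_2$ decreases in direction $e$.

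Let $y-x_0\perp e$ and $|y-x_0|^2\le t$, so that $d_1(y)^2,d_2(y)^2\le s_0+t$. If $t$ is small in terms of $\theta$ and $\rho$, then $d_1(y-\frac\theta2e)<\rho$ and $d_2(y+\frac\theta2e)<\rho$. Hence $d_1(x)=d_2(x)$ at some point $x$ between $y-\frac\theta2e$ and $y+\frac\theta2e$. By monotonicity, $d_P(x)^2\le s_0+t$. For almost every $y$ the point $x$ lies on no edge. It then lies in a facet $\Phi_{a'b'}$ with $a'\in U_a$ and $b'\in U_b$, and this pair is long. So the parts of the long facets in $B(x_0,\theta)\cap\{d_P^2\le s_0+t\}$ project onto almost all of a disc of area $\pi t$. Their weights in \eqref{eq:MP} are at least $2\rho$, and \eqref{eq:long} follows.

Letting $P\to Y$, we get $M_Y(s_0+t)-M_Y(s_0)\ge2\pi\rho nt$. Since $M_Y$ is Lipschitz near $s_0$, the number $\nu$ is finite. From now on $n=\nu$. In view of (i),
\begin{equation}\label{eq:null}
\cH^1(K_Y(\rho))=0.
\end{equation}

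\emph{Step 2: A gap between short and long pairs.} There is $\eta\in(0,\min(1,s_0/2))$ with the following property. If $a,b\in Y$ is a short pair and there is a point $x$ with
$$|x-a|=|x-b|\le d_Y(x)+\eta,\qquad\big||x-a|^2-s_0\big|\le\eta,$$
then
\begin{equation}\label{eq:gap}
c_{ab}^2\le s_0-2\eta.
\end{equation}
Otherwise we could let $\eta\to0$ and find short pairs converging to an antipodal pair at radius $\rho$, contrary to (ii).

Let $P$ be $\eta$-dense in $Y$, let $0<t\le\eta$, and put $I:=[s_0-t,s_0+t]$. Then \eqref{eq:gap} holds for every short pair in $\Pi_P(x)$ whenever $d_P(x)^2\in I$. So for each short facet, either $S_{ab}$ is constant on $I$, or $s-c_{ab}^2\ge\eta$ on $I$. By Lemma~\ref{lem:facet}, $(M_P^{\rm sh})'$ is absolutely continuous on $I$, and for almost all $s\in I$,
\begin{equation}\label{eq:second}
(M_P^{\rm sh})''(s)=-\sum_{(x,T)}\frac{\varphi}{2\tau},\qquad\varphi:=\sum_{\text{short sides of }T}\frac{c_iR\cos\alpha_i}{s-c_i^2}.
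\end{equation}
The first sum is over all flags at level $s$. We have inserted the terms of the short diagonals of the polygons $\Delta_E$. They cancel in pairs, since the two angles opposite to a diagonal add up to $\pi$.

\emph{Step 3: The contribution of one flag.} Below, $C$ denotes constants depending only on $Y$, $\rho$ and $\eta$. Let $0<\kappa\le\eta$ and $t\le\kappa^2$. Call a flag at a level $s\in I$ \emph{exceptional} if $T$ has a long side, or if $T$ is acute and $\tau<\kappa$. We claim that
\begin{equation}\label{eq:flag}
\varphi\le\begin{cases}CA&\text{for exceptional flags,}\\ C\kappa^{-2}A\tau^2&\text{for all other flags.}\end{cases}
\end{equation}
Note that $R^2\le s\le s_0+1$. If all sides of $T$ are short, then $\varphi$ is given by \eqref{eq:triangle}, with denominator at least $\eta^3$. The product of the cosines is at most $1$, and it is positive only for acute triangles. This gives \eqref{eq:flag} in this case.

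Now suppose that $T$ has a long side, say $c_3\ge\rho$, and consider a short side, say with index $1$. By the triangle inequality and \eqref{eq:gap},
$$c_2\ge c_3-c_1\ge\rho-\sqrt{s_0-2\eta}.$$
Since $A=2c_1c_2c_3/R$, we get $c_1\le CA$. The term of this side in $\varphi$ is at most $c_1R/\eta\le CA$. This proves \eqref{eq:flag}.

Every exceptional flag satisfies
\begin{equation}\label{eq:near}
\dist(x,T)\le\kappa.
\end{equation}
Indeed, an acute triangle contains its circumcentre, and for a long side $ab$ we have $|x-m_{ab}|^2=s-c_{ab}^2\le t$.

\emph{Step 4: Summation.} Let $\zeta>0$. By \eqref{eq:null}, the compact set $K_Y(\rho)$ lies in a finite union $U$ of open balls whose radii add up to less than $\zeta$. We can choose $\kappa$ so small that $x\in U$ for every exceptional flag $(x,T)$, whenever $t\le\kappa^2$ and $P$ is $\kappa$-dense in $Y$. Otherwise, letting $\kappa\to0$ and using \eqref{eq:near}, we would obtain a point outside $U$ which has distance $\rho$ from $Y$ and lies in the convex hull of its nearest points.

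By \eqref{eq:second}, \eqref{eq:flag} and Lemma~\ref{lem:packing}(a), for almost all $s\in I$,
$$(M_P^{\rm sh})''(s)\ge-C\kappa^{-2}-C\sum_{(x,T):\,x\in U}\frac{A}{2\tau}.$$
On an edge, $\tau$ is the distance from the circumcentre and $ds=2\tau\,d\tau$. Hence Lemma~\ref{lem:packing}(b) gives
$$\int_I\ \sum_{(x,T):\,x\in U}\frac{A}{2\tau}\,ds\le\sum_E\area(\Delta_E)\,\cH^1(E\cap U)\le C\zeta.$$
The second difference of $M_P^{\rm sh}$ at $s_0$ equals $\int_I(t-|s-s_0|)(M_P^{\rm sh})''(s)\,ds$, and that of $M_P^{\rm lg}$ equals $M_P^{\rm lg}(s_0+t)$. With \eqref{eq:long} we obtain, for small $t$,
$$\frac{M_P(s_0+t)-2M_P(s_0)+M_P(s_0-t)}{t}\ge2\pi\rho\,\nu-C\kappa^{-2}t-C\zeta.$$
Let first $P\to Y$, using Lemma~\ref{lem:kneser}, then $t\to0$, and finally $\zeta\to0$. This yields \eqref{eq:jump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Consider any IFS in $\R^d$ with a common ratio $r$ and $\delta=\min_{i\ne j}\dist(F_i,F_j)>0$. Its dimension satisfies $Nr^D=1$, and $V_F(r\ep)=Nr^dV_F(\ep)$ for $\ep<\delta/(2r)$. So $\ep^{D-d}V_F(\ep)$ is invariant under $\ep\mapsto r\ep$ in this range. If $F$ is Minkowski measurable, it follows that
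\begin{equation}\label{eq:exact}
V_F(\ep)=\text{const}\cdot\ep^{d-D},\qquad0<\ep<\delta/(2r).
\end{equation}
In particular, $V_F$ is smooth near $\rho:=\delta/2$.

(I) Let $x\in K_F(\rho)$. The set $\Pi_F(x)$ is not contained in a single $F_i$, since $\rho/r$ is a regular value of $d_F$. So it contains points $a\in F_i$, $b\in F_j$ with $i\ne j$, and necessarily $|a-b|=\delta$. Any other point of $F\cap B(x,\rho)$ would be closer than $\delta$ to both $a$ and $b$, which is impossible. Thus $x$ is a neck, and $(a,b)$ is a local minimum of the distance. Conditions (i) and (ii) therefore hold. The midpoint of a pair realizing $\delta$ is a neck, so $\nu\ge1$, and \eqref{eq:jump} contradicts \eqref{eq:exact}.

For the last sentence of (I), let $F\subset B(z,\varrho)$ and let $x=\sum_k\lambda_kz_k$ be a critical point, written as a convex combination of nearest points. Then
$$d_F(x)^2=\sum_k\lambda_k|z_k-x|^2\le\sum_k\lambda_k|z_k-z|^2\le\varrho^2.$$
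So all values larger than $\varrho$ are regular, and by assumption we can take $\varrho<\delta/(2r)$.

(II) Here $\Gamma$ is trivial, $\conv F=\conv\{a_1,\dots,a_N\}$, and
$$h_F(v)-h_{F_i}(v)=(1-r)\big(\max_ja_j\cdot v-a_i\cdot v\big).$$
So the constant $\beta(v)$ of Lemma~\ref{lem:flat} can be chosen independently of $r\le\frac12$. Cover the unit sphere by finitely many open balls with centres $v$ and radii $\beta(v)/2$. The lemma then gives a number $R_0$, independent of $r\le\frac12$, with the following property. If $d_F(x)>R_0$, then for one of these $v$ the nearest points of all points of $B(x,1)$ lie in the hyperplane $H=\{z:z\cdot v=h_F(v)\}$, and $B(x,1)$ lies strictly above $H$.

Write the points of $B(x,1)$ as $y+hv$ with $y\in H$ and $h>0$. There $d_F^2=h^2+q(y)$, where $q(y):=\dist(y,F\cap H)^2$. For a smooth function $\chi$ supported in $B(x,1)$,
$$\frac{d}{ds}\int_{\{d_F^2\le s\}}\chi=\int_{H\cap\{q<s\}}\frac{\chi\big(y+\sqrt{s-q(y)}\,v\big)}{2\sqrt{s-q(y)}}\,dy.$$
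This is a smooth function of $s$, since $\chi$ vanishes near $H$. A partition of unity shows that $V_F$ is of class $C^\infty$ on $(R_0,\infty)$.

We have $\delta\ge(1-r)\min_{i\ne j}|a_i-a_j|-r|F|$. So we can choose $r_0\le\frac12$ such that $\delta/(2r)>R_0$ for $r<r_0$. If $F$ were Minkowski measurable, then by \eqref{eq:exact} the function
$$G(\ep):=\sum_iV_{F_i}(\ep)-V_F(\ep)=Nr^dV_F(\ep/r)-V_F(\ep)$$
would be of class $C^\infty$ near $\rho$. It vanishes to the left of $\rho$, so all its derivatives at $\rho$ would vanish. But two of the sets $F_i(\rho+t)$ contain a common ball of radius $t$, so $G(\rho+t)$ is at least a positive multiple of $t^d$. This is a contradiction.
\end{proof}

\begin{rem}\label{rem:open}
Our arguments leave three cases in $\R^3$ undecided. If $F$ is not totally disconnected, necks need not exist, and tunnels as in Example~\ref{ex:prism} may occur. If the outer rotation group is infinite, we cannot verify the conditions of Theorem~\ref{thm:compact} in general; in particular, we cannot exclude a Cantor set version of Example~\ref{ex:arcs} at the relevant radius. If OSC holds but finite type fails, then \eqref{eq:clusters} may involve infinitely many models, and one would need \eqref{eq:jump} with enough uniformity to sum over them.
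\end{rem}

\end{document}
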